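\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\eu}{\operatorname{eu}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem*{thm1}{Theorem 1}
\newtheorem*{thm2}{Theorem 2}
\newtheorem*{coro}{Corollary}

\title{On the periods of varieties with an automorphism of finite order:
a short proof of a theorem of Maillot--R\"ossler}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Maillot and R\"ossler relating the
periods of a smooth projective variety with an automorphism of finite order
to logarithmic derivatives of Dirichlet $L$-functions. It uses neither
Arakelov geometry nor the product formula of Saito and Terasoma. We cut the
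variety into Kummer covers $y^r=f$ and regard the determinant of the periods
of $f^s$ as a function of $s$. After division by explicit $\Gamma$-factors,
this function is entire, has no zeros and is of order at most one. It is
therefore an exponential, and this exponential does not contribute to the
formula.
\end{abstract}

\section{Introduction}

Let $K$ be a number field embedded in $\C$ and containing
$\zeta:=e^{2\pi i/n}$. Let $M$ be a motive over $K$ with coefficients in a
subfield $Q$ of $\Q(\zeta)$. Its complex cohomology splits into eigenspaces
$H^k(M)_\sigma$, indexed by the embeddings $\sigma:Q\to\C$. Each of them has a
Hodge filtration $F$ and two $K$-structures, the singular one and the de Rham
one. To a vector space $H$ so equipped we attach the determinant
$P(H)\in\C^\times/K^\times$ of a de Rham basis with respect to a singular
basis, and the integer
\[
h(H):=\sum_p p\cdot\dim\Gr^p_FH .
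\]

Let $\chi$ be an odd Dirichlet character of $Q$, let $L(\chi,t)$ be its
primitive $L$-function and put $\lambda:=L'(\chi,0)/L(\chi,0)$. Let
$\Lambda\subset\C$ be the span of the numbers $\log|x|$, $x\in K^\times$, over
the field generated by $\zeta$ and the values of $\chi$. Maillot and R\"ossler
\cite{MR} formulate the following statement, which they denote by
${\rm B}(M,\Q(\mu_n),\chi)$.

\medskip\noindent
{\bf Conjecture ${\rm B}(M,\chi)$.} {\it Modulo $\Lambda$, we have}
\begin{equation}\label{B}
\sum_{k,\sigma}(-1)^k\chi(\sigma)\log|P(H^k(M)_\sigma)|
\;\equiv\;\lambda\sum_{k,\sigma}(-1)^k\chi(\sigma)\,h(H^k(M)_\sigma).
\end{equation}

Two comments on the normalisation are needed. First, \cite{MR} takes the de
Rham structure from $\bigoplus H^q(\Omega^p)$, which gives the same
determinants. Second, the first arXiv version of \cite{MR} prints $|P|^2$ for
$|P|$ and has a minus sign on the right. The square is a misprint, as was noted
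by Fres\'an \cite{Fr}, whose normalisation we follow. The minus sign
corresponds to reading $P$ as the inverse of the period, as is done in
\cite[Sec.~4]{MR}.\footnote{There is no freedom here. For the curve
$y^2=x^3-x$ and $n=4$, the validity of \eqref{B} with a second rational
multiple of $\lambda$ in place of $\lambda$ would make $\Gamma(1/4)^2/\pi$
algebraic, contrary to Chudnovsky's theorem \cite{Ch}.}

Let $X$ be a smooth projective variety over $K$ with an automorphism $g$ of
order $n$. For $w\in\Z/n$, write $H^k(X)_w$ for the $\zeta^w$-eigenspace of
$g^*$. The primitive eigenvalues cut out a motive $\mathcal X(g)$ with
coefficients in $\Q(\zeta)$. Its eigenspace for the embedding
$\zeta\mapsto\zeta^u$ is $H^k(X)_u$. We shall reprove the three main
statements of \cite{MR}.

\begin{thm1}
${\rm B}(\mathcal X(g),\chi)$ holds for every odd character $\chi$ of
$(\Z/n)^\times$.
\end{thm1}

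\begin{thm2}
Suppose that $Q$ has conductor $n$, and let $A$ be an abelian variety over $K$
with an action of $\mathcal O_Q$ defined over $K$. Then ${\rm B}(H^1(A),\chi)$
holds for every odd character $\chi$ of $Q$.
\end{thm2}

\begin{coro}
If $X$ is a surface, then ${\rm B}(H^2(\mathcal X(g)),\chi)$ holds for every
odd character $\chi$ of $(\Z/n)^\times$.
\end{coro}

In \cite{MR}, Theorem 1 and the Corollary are stated for primitive $\chi$. We
shall not need this restriction.

Our method rests on the remark that \eqref{B} does not see a factor of the
period which is independent of $\sigma$, nor a factor having a power in
$K^\times$. For a Kummer cover $y^r=f$, the period determinants of the
eigenspaces are values at rational $s$ of the determinant of the integrals
$\int f^s\omega$. It is thus enough to know this determinant up to a factor
$e^{\alpha s+\beta}$ with $e^\alpha\in K^\times$, and Hadamard's factorisation
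theorem provides exactly that. The exponents of the $\Gamma$-factors and the
Hodge numbers are read off from one and the same residue sequence. The other
tools are general ones: resolution of singularities, Hirzebruch--Riemann--Roch,
the de Rham comparison theorem and basic mixed Hodge theory.

For abelian varieties, results of this type go back to Chowla--Selberg, Gross
\cite{Gr}, Anderson \cite{An82} and Colmez \cite{Co}; see \cite{KO} for recent
work on motives of abelian type. Two proofs of Theorem 1 are known to us. The
original one uses equivariant analytic torsion and the arithmetic fixed point
formula \cite{KR}. The second one, due to Fres\'an \cite{Fr} following an idea
of Bloch, gives a finer result and is the closest to ours. It reduces to cyclic
covers and then invokes the product formula of Saito and Terasoma \cite{ST}.
That formula involves a relative Chow group defined by $K$-theory. It is proved
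with Lefschetz pencils, for connections of arbitrary rank, from a theorem of
Terasoma on $\mathbb P^1$.

We keep from \cite{Fr} the passage to cyclic covers, and we replace the product
formula by Lemma \ref{det}, a weak rank one case of it which we prove directly.
The idea of studying period determinants through difference equations in the
exponents is not new: see Varchenko \cite{Va}, Loeser--Sabbah \cite{LS}, and
also Anderson \cite{An92}. Its prototype is Wielandt's characterisation of the
$\Gamma$-function \cite{Re}. The role of the residue in a change of logarithmic
lattice is also classical (\cite{De70}, \cite[Sec.~1]{ST}). Our contribution is
the short argument which combines these ideas on the logarithmic complex, in
any dimension. The passage from $H^*(A)$ to $H^1(A)$ in Theorem 2 and the
deduction of the Corollary follow \cite{MR}.

The last section, which is not needed for the theorems, removes the absolute
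values and recovers the alternating form of the Gross--Deligne conjecture.

\section{Preliminaries}

Varieties are quasi-projective over $K$ and need not be geometrically
connected. We write $\sim$ for equality up to a constant factor in $K^\times$,
and $\{x\}$ for the fractional part of $x$. The letter $u$ runs over
$(\Z/n)^\times$, and $\chi$ is a fixed odd character of this group.

\subsection{Additivity of the conjecture}\label{add}

Let $X$ be a smooth equidimensional variety with an automorphism $g$ such that
$g^n=1$. The invariants $P$ and $h$ are defined for $H^k(X)_w$, with $F$ the
Hodge filtration of \cite{De71}. Put
\begin{gather*}
P_X(w):=\prod_kP(H^k(X)_w)^{(-1)^k},\qquad
h_X(w):=\sum_k(-1)^kh(H^k(X)_w),\\
\delta_X(w):=\log|P_X(w)|-\lambda h_X(w)\in\C/\Lambda .
\end{gather*}
We shall prove that
\begin{equation}\label{goal}
\sum_u\chi(u)\,\delta_X(uw)=0\qquad\text{for all }w\in\Z/n .
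\end{equation}
Theorem 1 is the case where $X$ is projective and $w=1$.

A Tate twist $H\mapsto H(-c)$ multiplies $P$ by $(2\pi i)^{c\dim H}$ and adds
$c\dim H$ to $h$. Since $g^*$ is defined over $\Q$, the dimension of
$H^k(X)_{uw}$ is independent of $u$. As $\sum_u\chi(u)=0$, Tate twists do not
affect \eqref{B} or \eqref{goal}.

By a \emph{Kummer cover} we mean a variety
$U=\{y^r=f\}\subset V\times\mathbb G_m$ with the automorphism
$y\mapsto\zeta^{n/r}y$. Here $V$ is smooth, affine and irreducible, $f$ is a
unit on $V$, and $r$ divides $n$.

\begin{prop}\label{red}
If \eqref{goal} holds for Kummer covers, then it holds for all $X$.
\end{prop}

\begin{proof}
Let $Z\subset X$ be closed, reduced, $g$-stable and non-empty. Let $Z'$ be the
union of the translates of one irreducible component of $Z$, and let $r$ be the
order of $g$ on $Z'$. A power of $g$ which is the identity on one component of
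$Z'$ is the identity on all of them. Hence $\Z/r$ acts freely on a dense,
smooth, stable open subset of $Z'$, which we may take to be open in $Z$. By
Kummer theory, this subset becomes a Kummer cover after we shrink its quotient.

Noetherian induction now gives closed stable subsets
$X=Z_0\supset\dots\supset Z_N=\emptyset$ such that each
$U_l:=Z_l\setminus Z_{l+1}$ is a Kummer cover. The variety $U_l$ is smooth and
closed in $X\setminus Z_{l+1}$, of pure codimension $c$, say. The Gysin sequence
\[
\cdots\to H^{k-2c}(U_l)(-c)\to H^k(X\setminus Z_{l+1})\to
H^k(X\setminus Z_l)\to\cdots
\]
is an exact sequence of mixed Hodge structures, compatible with $g$ and with
the de Rham $K$-structures (see \cite[\S6]{Ja}). Since $P$ is multiplicative
and $h$ is additive in exact sequences, we conclude by induction on $l$.
\end{proof}

\subsection{The determinant of a quasi-isomorphism}\label{dets}

We recall some linear algebra (\cite{KM}, \cite[App.~A]{GKZ}). A \emph{based
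complex} is a bounded complex of finite free modules with ordered bases. Let
$(N,d)$ be an exact based complex over $\C$. In the basis of each $N^k$, choose
a subfamily $b^k$ which $d$ maps to a basis of $dN^k$. The non-zero number
\begin{equation}\label{minors}
\tau(N):=\prod_k\det(db^{k-1},b^k)^{(-1)^k}
\end{equation}
is independent of these choices. Up to sign, it is an alternating product of
non-zero minors of $d$.

For a quasi-isomorphism $\phi$ of based complexes, put
$\det\phi:=\tau(\operatorname{Cone}\phi)$. Up to sign, this is the scalar by
which $\phi$ acts on the determinants of cohomology, these being trivialised by
the bases. So, up to sign, $\det\phi$ is multiplicative and homotopy invariant.
If both based complexes are defined over $K$, then
$\det\phi\sim\prod_k\det H^k(\phi)^{(-1)^k}$, computed in $K$-bases of the
cohomology.

\begin{lemma}\label{smith}
Let $\phi$ be a morphism of based complexes over $K[s]$. Suppose that the
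cohomology of its cone is killed by a polynomial $\rho$ of degree one and has
Euler characteristic $e$ over $K$. Then $\det\phi(s)\sim\rho(s)^e$. If $\phi$ is
a quasi-isomorphism, then $\det\phi(s)\sim1$.
\end{lemma}

\begin{proof}
By the theory of elementary divisors, the cone is a direct sum of two-term
complexes $K[s]\to K[s]$ with differential $1$ or $\rho$. The changes of basis
involved have their determinants in $K[s]^\times=K^\times$.
\end{proof}

\subsection{The logarithmic de Rham complex of $f^s$}

Let $V$ and $f$ be as in \ref{add}. Write $V=Y\setminus D$, where $Y$ is smooth
and projective and $D$ is a divisor with simple normal crossings. Write
$\operatorname{div}f=\sum_{j\in J}a_jD_j$ with all $a_j\neq0$; the divisor $D$
may have further components. For $m\in\Z^J$, put $E_m:=\sum_jm_jD_j$ and
\[
C_m:=\bigl(\Omega_Y^\bullet(\log D)(E_m)\otimes_KK[s],\ \nabla\bigr),
\qquad\nabla:=d+s\,\frac{df}{f}\wedge .
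\]
The residue of $\nabla$ is $a_js-m_j$ along $D_j$, and $0$ along the other
components of $D$. Write $\eu(\mathcal F):=\sum_q(-1)^q\dim_KH^q(Y,\mathcal F)$
for a coherent sheaf $\mathcal F$, and set
\[
\eta(m):=\sum_p(-1)^p\,p\cdot\eu\bigl(\Omega^p_Y(\log D)(E_m)\bigr).
\]
Let $1_j$ be the $j$-th basis vector of $\Z^J$.

\begin{lemma}\label{res}
For each $j\in J$ there is an integer $e_j$ such that, for all $m$:

{\rm(i)} $\eta(m)-\eta(m-1_j)=-e_j$;

{\rm(ii)} the hypercohomology of $C_m/C_{m-1_j}$ is killed by
$\rho:=a_js-m_j$, and its Euler characteristic over $K$ is $-e_j$.
\end{lemma}

\begin{proof}
Put $\mathcal Q^p:=\Omega^p_Y(\log D)(E_m)|_{D_j}$, so that
$C_m/C_{m-1_j}=\mathcal Q^\bullet[s]$. Take local coordinates in which $D$ is a
union of coordinate hyperplanes and $D_j=\{x=0\}$. Contraction with
$x\,\partial/\partial x$ induces a map $\iota:\mathcal Q^p\to\mathcal Q^{p-1}$.
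This is the Poincar\'e residue, so it is independent of the coordinates. It
gives exact sequences
\[
0\to\mathcal R^p\to\mathcal Q^p\xrightarrow{\ \iota\ }\mathcal R^{p-1}\to0,
\qquad\mathcal R^p:=\Omega^p_{D_j}(\log D')\otimes\mathcal O_Y(E_m),
\]
where $D'$ is cut out on $D_j$ by the other components of $D$. Put
$e_j:=\sum_p(-1)^p\eu(\mathcal R^p)$. By Hirzebruch--Riemann--Roch, $e_j$ is the
degree of the top Chern class of $\Omega^1_{D_j}(\log D')^\vee$, so it does not
depend on $m$. Now (i) follows from
\[
\sum_p(-1)^p\,p\,\bigl(\eu(\mathcal R^p)+\eu(\mathcal R^{p-1})\bigr)=-e_j .
\]

The Lie derivative along $x\,\partial/\partial x$ acts on $\mathcal Q^p$ as
$-m_j$, and $\iota(df/f)=a_j$. Cartan's formula therefore reads
$\nabla\iota+\iota\nabla=\rho$ on $\mathcal Q^\bullet[s]$. Hence $\iota$ induces
a surjective morphism of complexes
\[
(\mathcal Q^\bullet[s],\nabla)\longrightarrow
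(\mathcal R^{\bullet-1}[s]/\rho,\,-\nabla).
\]
On its kernel, the map $\iota/\rho$ is defined and is a contracting homotopy.
The two complexes thus have the same hypercohomology. Since
$\mathcal R^{p-1}[s]/\rho\simeq\mathcal R^{p-1}$, this proves (ii).
\end{proof}

We now define the periods of $C_m$. The $K[s]$-modules $\mathbb H^k(Y,C_m)$ are
finitely generated, so $R\Gamma(Y,C_m)$ is represented by a based complex $F_m$
over $K[s]$. As the terms of $C_m$ are flat over $K[s]$, this remains true after
specialising $s$ to a complex number. Since $V$ is affine, restriction to $V$ is
represented by a morphism, unique up to homotopy,
\[
F_m\longrightarrow\bigl(\Gamma(V,\Omega_V^\bullet)[s],\nabla\bigr).
\]

Let $\widetilde V:=\{(v,z)\in V(\C)\times\C:\ e^z=f(v)\}$, with the deck
transformation $T:z\mapsto z+2\pi i$. The space $V(\C)$ has the homotopy type of
a finite complex. So there are a based complex $S$ over $\Z[T^{\pm1}]$ and a
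homotopy equivalence from $S$ to the smooth singular chain complex of
$\widetilde V$. For $s\in\C$, let $T$ act on $\C$ by $e^{2\pi is}$ and put
$B(s):=\operatorname{Hom}_{\Z[T^{\pm1}]}(S,\C)$. This is a based complex, and
$B(s+1)=B(s)$. By Stokes' formula, restriction to $V$ followed by
\[
\omega\longmapsto\Bigl(\gamma\mapsto\int_\gamma e^{sz}\omega\Bigr)
\]
is a morphism of complexes $I_m(s):F_m(s)\to B(s)$.

Call $s\in\C$ \emph{admissible for $m$} if no $a_js-m_j$ is a positive integer.
This excludes a closed discrete set. We shall use two standard facts.

\medskip\noindent
{\bf (C) Comparison} \cite[II, 6.2 and 6.10]{De70}. The logarithmic de Rham
complex of an integrable connection on $(Y,D)$ whose residues have no positive
integer as an eigenvalue computes the cohomology of its local system on
$V(\C)$. Thus $I_m(s)$ is a quasi-isomorphism if $s$ is admissible for $m$.

\medskip\noindent
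{\bf (H) Hodge filtration of a cyclic cover} (\cite[3.2.13]{De71} and
\cite[3.11, 3.16, 3.22]{EV}; see also \cite[Sec.~1]{Ar}). Let $U=\{y^r=f\}$ be a
Kummer cover and let $w$ be a multiple of $n/r$. Put $s=w/n$ and
$m_j=\lfloor a_js\rfloor$. Then
\[
\Gr_F^pH^{p+q}(U)_w\simeq H^q\bigl(Y,\Omega_Y^p(\log D)(E_m)\bigr)\otimes_K\C .
\]
(The floor appears because, for a regular function $\psi$ on $V$, the function
$y^{rs}\psi$ is integral along $D_j$ exactly when
$a_js+\operatorname{ord}_{D_j}\psi\geqslant0$.)

\section{Proof of Theorems 1 and 2}

\subsection{The $\Gamma$-factors}

For $s$ admissible for $m$, put $\Delta_m(s):=\det I_m(s)$.

\begin{lemma}\label{det}
There are $\alpha,\beta\in\C$ with $e^\alpha\in K^\times$ such that, for all
$m$,
\[
\Delta_m(s)\sim e^{\alpha s+\beta}\prod_{j\in J}\Gamma(1+m_j-a_js)^{e_j}.
\]
\end{lemma}

\begin{proof}
The entries of the differential of $\operatorname{Cone}I_m(s)$ are polynomials
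in $s$, in $e^{\pm2\pi is}$ and in integrals $\int_\gamma e^{sz}\omega$ over
compact chains. They are therefore entire functions of exponential type. A
choice of minors in \eqref{minors} which is valid at one point is valid
wherever these minors do not vanish. Hence $\Delta_m$ is holomorphic and
non-zero on the admissible set, and it is a quotient of two entire functions of
exponential type. The admissible set is connected, so the signs left open in
\ref{dets} are independent of $s$.

The inclusion $C_{m-1_j}\subset C_m$ induces a morphism $F_{m-1_j}\to F_m$,
whose composite with $I_m$ is homotopic to $I_{m-1_j}$. Lemmas \ref{smith} and
\ref{res}(ii) give
\begin{equation}\label{step}
\Delta_{m-1_j}(s)\sim(a_js-m_j)^{-e_j}\,\Delta_m(s).
\end{equation}
Let $a:=(a_j)_j$. Multiplication by $f$ is an isomorphism from $C_m$, with $s$
replaced by $s+1$, onto $C_{m-a}$. It is compatible with integration, because
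$e^{(s+1)z}\omega=e^{sz}f\omega$. By Lemma \ref{smith} again,
\begin{equation}\label{shift}
\Delta_m(s+1)\sim\Delta_{m-a}(s).
\end{equation}

Now consider the meromorphic functions
\[
W_m(s):=\Delta_m(s)\prod_j\Gamma(1+m_j-a_js)^{-e_j}.
\]
By \eqref{step} and the identity $\Gamma(1-\rho)=-\rho\,\Gamma(-\rho)$, we have
$W_m\sim W_0$ for all $m$. The function $W_m$ is holomorphic and non-zero at the
points admissible for $m$, and every point of $\C$ is admissible for some $m$.
So $W_0$ is entire and has no zeros.

Since $1/\Gamma$ is entire of order one, $W_0$ is a quotient of two entire
functions of order at most one. These have the same zeros, so Hadamard's
factorisation theorem gives $W_0(s)=e^{\alpha s+\beta}$. Finally, \eqref{shift}
yields $W_0(s+1)\sim W_{-a}(s)\sim W_0(s)$, that is, $e^\alpha\in K^\times$.
\end{proof}

The link with $L$-functions is the following form of the classical formula of
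Lerch and Hurwitz.

\begin{lemma}\label{hur}
For every integer $b$,
\[
\sum_u\chi(u)\log\Gamma\bigl(1-\{bu/n\}\bigr)\equiv
\lambda\sum_u\chi(u)\{bu/n\}\pmod\Lambda .
\]
\end{lemma}

\begin{proof}
The Hurwitz function $\zeta_H(t,x)=\sum_{k\geqslant0}(k+x)^{-t}$ satisfies
$\zeta_H(0,x)=\frac12-x$ and $\zeta_H'(0,x)=\log\Gamma(x)-\frac12\log2\pi$. Put
$Z(t):=\sum_u\chi(u)\,\zeta_H(t,1-\{bu/n\})$. The claim is that
$Z'(0)-\lambda Z(0)\in\Lambda$.

Write $-b/n=b'/n'$ in lowest terms. If $\chi$ does not factor through
$(\Z/n')^\times$, then $Z=0$. Otherwise, denoting the associated primitive
character by $\chi$ as well, we have $Z(t)=R(t)L(\chi,t)$ with
\[
R(t)=\frac{\varphi(n)}{\varphi(n')}\,\overline\chi(b')\,(n')^{t}
\prod_{p\mid n'}\bigl(1-\chi(p)p^{-t}\bigr).
\]
Then $Z'(0)-\lambda Z(0)=R'(0)L(\chi,0)$. This lies in $\Lambda$, because
$R'(0)\in\Lambda$ and $L(\chi,0)\in\Q(\chi)$.
\end{proof}

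\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem 1]
By Proposition \ref{red}, it suffices to prove \eqref{goal} for a Kummer cover
$U=\{y^r=f\}$. If $n/r$ does not divide $w$, then all the spaces $H^k(U)_{uw}$
vanish. So let $w$ be a multiple of $n/r$, and put $s=w/n$ and
$m_j=\lfloor a_js\rfloor$. Then $s$ is admissible for $m$.

The formula $y=e^{z/r}$ identifies $U(\C)$ with $\widetilde V/T^r$, and $T$ with
$g$. Hence the natural $K$-form of $B(s)$ computes the singular $K$-structure of
$H^*(U)_w$. The map $\omega\mapsto y^{rs}\omega=e^{sz}\omega$ identifies
$(\Gamma(V,\Omega_V^\bullet),\nabla)$ with the $\zeta^w$-eigenspace of the de
Rham complex of $U$. So $I_m(s)$ induces the period isomorphism of $H^*(U)_w$,
and $P_U(w)\sim\Delta_m(s)$.

On the Hodge side, (H) and Lemma \ref{res}(i) give
$h_U(w)=\eta(m)=\eta(0)-\sum_je_jm_j$. Since $E_a=\operatorname{div}f$ is
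principal, we have $\eta(a)=\eta(0)$, that is, $\sum_je_ja_j=0$. With Lemma
\ref{det}, we obtain
\begin{equation}\label{kummer}
P_U(w)\sim e^{\alpha s+\beta}\prod_j\Gamma\bigl(1-\{a_js\}\bigr)^{e_j},
\qquad h_U(w)=\eta(0)+\sum_je_j\{a_js\}.
\end{equation}
Here $\log|e^{\alpha s}|=s\log|e^\alpha|$ lies in $\Lambda$. Replacing $w$ by
$uw$, we find
\[
\delta_U(uw)=c+\sum_je_j\Bigl(\log\Gamma\bigl(1-\{a_jwu/n\}\bigr)
-\lambda\{a_jwu/n\}\Bigr),
\]
where $c$ does not depend on $u$. Multiply by $\chi(u)$ and sum over $u$. The
constant disappears, and the other terms vanish by Lemma \ref{hur}. This proves
\eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Let $A':=\Z[\zeta]\otimes_{\mathcal O_Q}A$. For each embedding $\sigma$ of
$\Q(\zeta)$, we have $H^1(A')_\sigma\simeq H^1(A)_{\sigma|Q}$, compatibly with
$F$ and with both $K$-structures. Passing from $A$ to $A'$ thus multiplies both
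sides of \eqref{B} by $[\Q(\zeta):Q]$. So we may suppose that $\Z[\zeta]$ acts
on $A$, and we let $g$ be the action of $\zeta$. The spaces $H_u:=H^1(A)_u$ have
a common dimension $d$, which we may assume to be positive.

Write $\delta(H):=\log|P(H)|-\lambda h(H)\in\C/\Lambda$. This invariant depends
only on $\det H$, and it is additive in direct sums. It satisfies
\[
\delta(H\otimes H')=\delta(H)\dim H'+\delta(H')\dim H,\qquad
\delta\Bigl({\textstyle\bigwedge^k}H_u\Bigr)=\binom{d-1}{k-1}\delta(H_u).
\]
Since $H^*(A)=\bigotimes_u\bigwedge^*H_u$, the binomial formula gives, for every
$b\in(\Z/n)^\times$,
\[
\sum_{w\in\Z/n}\zeta^{bw}\delta_A(w)=
-\Phi_n(1)^d\sum_u\frac{\zeta^{bu}}{1-\zeta^{bu}}\,\delta(H_u),
\]
where $\Phi_n$ is the cyclotomic polynomial.

Multiply by $\overline\chi(b)$ and sum over $b$. The sums
$G(w):=\sum_b\overline\chi(b)\zeta^{bw}$ satisfy $G(uw)=\chi(u)G(w)$, so the
left side becomes
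\[
\sum_wG(w)\delta_A(w)=
\frac1{\varphi(n)}\sum_wG(w)\sum_u\chi(u)\delta_A(uw),
\]
which is zero by \eqref{goal}. The right side becomes
$-\Phi_n(1)^d\,\kappa\sum_u\chi(u)\delta(H_u)$, where
\[
\kappa:=\sum_b\overline\chi(b)\frac{\zeta^b}{1-\zeta^b}
=\frac i2\sum_b\overline\chi(b)\cot\frac{\pi b}n
=\frac{in}\pi\sum_{k\geqslant1,\ (k,n)=1}\frac{\overline\chi(k)}k .
\]
By Dirichlet's theorem $\kappa\neq0$, and $\kappa$ belongs to the field over
which $\C/\Lambda$ is a vector space. Hence $\sum_u\chi(u)\delta(H_u)=0$.
\end{proof}

\begin{proof}[Proof of the Corollary]
By Theorem 1, it suffices to prove ${\rm B}(H^k(\mathcal X(g)),\chi)$ for
$k\neq2$. For $k=0$, apply \eqref{goal} to
$\operatorname{Spec}\Gamma(X,\mathcal O_X)$. For $k=1$, let $A$ be the Albanese
variety of $X$. Then $H^1(\mathcal X(g))=H^1(A/\Phi_n(g)A)$, and $\Z[\zeta]$
acts on this quotient, so the preceding proof applies. Finally, the hard
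Lefschetz theorem for a $g$-invariant ample class shows that $H^3$ and $H^4$ are
Tate twists of $H^1$ and $H^0$.
\end{proof}

\section{Relation with the conjecture of Gross--Deligne}

We never had to determine the constant $\beta$. Doing so gives the alternating
form of the period conjecture of \cite[p.~205]{Gr}. This result is due to
Fres\'an \cite[Th.~A]{Fr}, who also controls the algebraic factor. We write
$\approx$ for equality up to a factor in $\overline\Q^\times$.

\begin{cor}
Let $X$ and $g$ be as in Theorem 1. There are $N\in\Z$ and
$\varepsilon:\Z/n\to\Z$ such that, for all $u\in(\Z/n)^\times$,
\[
h_X(u)=N+\sum_{b\in\Z/n}\varepsilon(b)\{bu/n\},\qquad
P_X(u)\approx(2\pi i)^N\prod_{b\in\Z/n}
\Gamma\bigl(1-\{bu/n\}\bigr)^{\varepsilon(b)}.
\]
\end{cor}

\begin{proof}
The statement is compatible with Tate twists and Gysin sequences. As in
Proposition \ref{red}, we may therefore replace $X$ by a Kummer cover $U$ of
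$V$. We may suppose that $r=n$, since otherwise $H^*(U)_u=0$. By
\eqref{kummer}, it remains to see that $e^\beta\approx(2\pi i)^{\eta(0)}$.

Taking $w=0$ in \eqref{kummer}, this reads $P_V\approx(2\pi i)^{h_V}$, where
$P_V$ and $h_V$ refer to the whole cohomology of $V$. For a smooth projective
variety, the square of this relation follows from Poincar\'e duality. For any
smooth $V$, we stratify the boundary of a smooth compactification and conclude
by Gysin sequences and induction on the dimension.
\end{proof}

For $n\geqslant2$, Gauss's multiplication formula allows us to absorb $N$ by
adding $2N/(n-1)$ to $\varepsilon$. This gives the shape predicted by Gross and
Deligne.

\medskip\noindent
{\bf Remark.} Like the earlier proofs, the argument for Theorem 1 controls only
the alternating product over the cohomological degrees.

\end{document}
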